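\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EB}{\mathsf{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of the KPZ limit of the KMP model]{A short proof of the convergence of the KMP model to the KPZ equation}
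\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barraquand and Casini that the Kipnis--Marchioro--Presutti (KMP) process, observed at distance $t^{3/4}$ from the origin, converges to the exponential of the Kardar--Parisi--Zhang (KPZ) equation. The proof applies Dynkin's formula to one explicit quadratic form in the energies. This single computation gives the moment bounds, the tightness and the limiting quadratic variation. It also corrects the noise coefficient, which for $\mathrm{Beta}(\alpha,\alpha)$ redistribution is $1/\sqrt{\alpha}$ and not $1/\sqrt{2\alpha}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The model of Kipnis, Marchioro and Presutti \cite{KMP} is a basic stochastic model of heat conduction. Every site of $\Z$ carries an energy, and every bond rings at rate $1$. When a bond rings, its two sites pool their energies and split the total in random proportions $B$ and $1-B$. The variable $B$ is uniform in \cite{KMP}, and $\mathrm{Beta}(\alpha,\alpha)$ distributed in the generalized model \cite{CGGR}.

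\medskip
Start the process from a unit of energy at the origin, and observe it at time $t$ in a diffusive window around the site $t^{3/4}$. Barraquand and Casini \cite{BCa} showed that the suitably normalized energies converge to the stochastic heat equation with multiplicative noise, whose logarithm solves the KPZ equation. This article gives a direct proof of that result, for all $\alpha>0$ and in a slightly stronger topology (Theorem \ref{thm:main}). Our statement differs from theirs in one constant: \emph{the noise coefficient is $1/\sqrt\alpha$, and the value $1/\sqrt{2\alpha}$ printed in \cite{BCa} is incorrect}. Appendix \ref{app:constant} discusses the origin of the discrepancy.

\medskip
The energies have a linear drift, so the difficulty lies entirely in the quadratic variation of the associated martingales. It is a sum of squares of microscopic currents, and it has to be replaced by the square of a macroscopic density. To do so, we integrate the kernel $e^{-\kappa|x-y|}$ against two copies of the field and compute the drift. The kink of the kernel produces a local quadratic expression in the energies. The main observation is that, once the kernel is raised on the diagonal by a suitable amount, this expression is proportional to the quadratic variation itself. The formula then closes (Proposition \ref{prop:tanaka}). For one fixed $\kappa$ it provides a Lyapunov function, and as $\kappa\to\infty$ it performs the replacement. The rest of the proof is classical martingale theory.

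\subsection*{KPZ equation and random walks in random environment}

The proof in \cite{BCa} identifies the energies with the transition probabilities of a random walk in a space-time random environment. For such walks, a KPZ limit on the scale $t^{3/4}$ was predicted in \cite{LDT,BLD}. It was proved by Das, Drillick and Parekh for sticky Brownian motions \cite{DDPa} and for nearest-neighbour walks \cite{DDPb}; see \cite{BW} for a weak environment. Parekh \cite{Para} then treated a general class of discrete-time models. The papers \cite{DDPa,DDPb,Para} use the martingale problem, as we do. They control the quadratic variation through the motion of several walkers in the same environment, by means of Girsanov transforms and limit theorems for intersection local times. The argument of \cite{BCa} consists of checking the hypotheses of \cite{Para}, passing from discrete to continuous time, and evaluating a general formula for the noise coefficient.

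\medskip
A shorter route uses the characterization of the limit by its moments, due to Tsai \cite{Tsa} and adapted to one dimension by Parekh \cite{Parb}. It requires the convergence of moments beyond the second, a Chapman--Kolmogorov property for limit points, and a separate proof of tightness. Drillick, Parekh and Sau \cite{DPS} follow this route for the averaging process $B\equiv 1/2$, whose critical scale is $t^{7/8}$. The tilted measure-valued field of Section \ref{sec:model} and its martingale decomposition are as in \cite{DDPb,DPS}.

\medskip
The proof below uses none of these convergence or characterization theorems. It also needs no $k$-point motion, duality, invariant measure, change of measure or discrete heat kernel estimate. Its key formula is a lattice analogue of the Tanaka formula for collision local times of Barlow, Evans and Perkins \cite{BEP}. The idea of obtaining a replacement lemma from the evolution of an $H^{-1}$ norm goes back at least to Chang and Yau \cite{CY}, and our modification of the kernel is a corrector in the sense of homogenization. The last step, from the martingale problem to the equation, follows \cite{KS}; see also \cite{BG}.

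\subsection*{Outline}
Section \ref{sec:model} defines the model and its martingales. Section \ref{sec:main} states the theorem and the classical results that we use. Section \ref{sec:tanaka} contains the key computation. Tightness is proved in Section \ref{sec:tight}, and the limit is identified in Section \ref{sec:limit}.

\section{KMP model as a measure-valued process}\label{sec:model}

\subsection{The KMP model}

\begin{definition}[\cite{KMP,CGGR}]
Let $\alpha>0$. The KMP model $(\eta(t,x))_{t\geq0,\,x\in\Z}$ is the following Markov process. Each bond $(x,x+1)$ is updated at the times of an independent Poisson process of rate $1$. An update draws an independent variable $B\sim\mathrm{Beta}(\alpha,\alpha)$ and performs
\[
\big(\eta(x),\eta(x+1)\big)\longmapsto \big(\eta(x)+\eta(x+1)\big)\,(B,\,1-B).
\]
We denote the generator by $\mathcal L$, and we always take $\eta(0,x)=\one_{x=0}$.
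\end{definition}

The total energy equals $1$ at all times. Moreover, $\eta(t,\cdot)$ is supported in an interval $[-\ell_t,r_t]$, where $\ell$ and $r$ are Poisson processes of rate $1$. All sums over sites below are therefore finite. We write $\EB$ for the average over one variable $B$, the configuration being fixed. We only need the moments
\begin{equation}\label{eq:beta}
\EB[B]=\frac12,\qquad \EB[B^2]=\EB[(1-B)^2]=\frac{\alpha+1}{2(2\alpha+1)},\qquad \EB[B(1-B)]=\frac{\alpha}{2(2\alpha+1)}.
\end{equation}

\subsection{Notations}
We fix $T>0$. The scaling parameter is an integer $N\geq1$, and
\[
\lambda:=N^{-1/4}.
\]
Let $C_b^\infty$ be the space of smooth functions on $\R$ that are bounded together with each of their derivatives. Let $\M$ be the Polish space of finite positive measures on $\R$ with the topology of weak convergence, and write $\rho(\phi)=\int\phi\,d\rho$. This topology is induced by the norm $\|\rho\|_{\mathrm{BL}}=\sup\{|\rho(\phi)|:\|\phi\|_\infty\leq1,\ \mathrm{Lip}(\phi)\leq 1\}$.

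Constants $C$ may depend on $\alpha$, $T$ and the test function. \emph{They never depend on $N$, nor on the parameter $\kappa$ of Section \ref{sec:tanaka}.} The constants implicit in $O(\cdot)$ may in addition depend on $\kappa$. All constants are deterministic, and uniform in the sites and in $t\in[0,T]$.

\subsection{Tilted energies and currents}
For $x\in\Z$, set
\[
Z_t(x):=e^{\lambda x-Nt(\cosh\lambda-1)}\,\eta(Nt,x),\qquad x_t:=\lambda^2(x-Nt\sinh\lambda),
\]
and define
\[
\mu^N_t:=\sum_{x}Z_t(x)\,\delta_{x_t},\qquad m_t:=\mu^N_t(1).
\]
We often drop the indices $N$ and $t$. An update of the bond $(x,x+1)$ subtracts $e^{-\lambda/2}j_x$ from $Z(x)$ and adds $e^{\lambda/2}j_x$ to $Z(x+1)$, where the current is
\[
j_x:=(1-B)\,e^{\lambda/2}Z(x)-B\,e^{-\lambda/2}Z(x+1).
\]
Note that $|j_x|\leq 2m$. By \eqref{eq:beta},
\begin{equation}\label{eq:current}
2(2\alpha+1)\,\EB[j_x^2]=(\alpha+1)\big(e^{\lambda}Z(x)^2+e^{-\lambda}Z(x+1)^2\big)-2\alpha Z(x)Z(x+1).
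\end{equation}
We collect these quantities in the measure
\[
q_t:=\lambda^{-2}\sum_x\EB[j_x^2]\,\delta_{x_t},\qquad \bar q_t:=q_t(1).
\]
Since $2Z(x)Z(x+1)\leq e^{\lambda}Z(x)^2+e^{-\lambda}Z(x+1)^2$, the right-hand side of \eqref{eq:current} is at least $Z(x)^2$. Hence
\begin{equation}\label{eq:coercive}
\lambda^{-2}\sum_xZ(x)^2\leq 2(2\alpha+1)\,\bar q.
\end{equation}

\subsection{Martingales}
Consider a process $X_t=\Phi(t,\eta(Nt,\cdot))$ with $\Phi$ smooth in $t$. Let $\J_xX$ be the change in $X$ caused by an update of $(x,x+1)$, and set
\[
\D X:=(\partial_t+N\mathcal L)\Phi,\qquad \Gamma X:=N\sum_x\EB\big[(\J_xX)^2\big],\qquad\text{so that}\quad \D(X^2)=2X\,\D X+\Gamma X.
\]
By Dynkin's formula,
\begin{equation}\label{eq:dynkin}
M^X_t:=X_t-X_0-\int_0^t\D X_s\,ds\quad\text{is a martingale, and}\quad \langle M^X\rangle_t=\int_0^t\Gamma X_s\,ds.
\end{equation}
For fixed $N$ and for every $X$ used below, $X$, $\D X$ and $\Gamma X$ are bounded on $[0,T]$ by $c\,e^{c(\ell_{NT}+r_{NT})}$ for some $c$. Thus $M^X$ is a true martingale with finite moments of all orders. For $X=\mu^N(\phi)$ we denote it by $M^N(\phi)$.

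\begin{lemma}\label{lem:linear}
For $\phi\in C_b^\infty$,
\[
\D\mu(\phi)=\tfrac12\mu(\phi'')+O(\lambda)\,m,\qquad \Gamma\mu(\phi)=q(\phi^2)+O(\lambda)\,\bar q .
\]
Moreover $\D m=0$, $\D\int z^2\mu(dz)=m\cosh\lambda$, and $\|\J_x\mu\|_{\mathrm{BL}}\leq C\lambda|j_x|$.
\end{lemma}

\begin{proof}
Since $\EB[B]=1/2$, we have $\mathcal L\eta(x)=\frac12(\eta(x-1)+\eta(x+1))-\eta(x)$. For $f:\Z\to\R$ this gives
\begin{equation}\label{eq:L}
\sum_xf(x)\,\D Z(x)=\sum_xLf(x)\,Z(x),\qquad Lf(x):=\frac N2\sum_{\pm}e^{\pm\lambda}\big(f(x\pm1)-f(x)\big).
\end{equation}
Adding the time derivative of $\phi(x_t)$, we obtain $\D\mu(\phi)=\mu(A_{\lambda^2}\phi)$, where
\[
A_h\phi(z):=\frac N2\sum_\pm e^{\pm\lambda}\big(\phi(z\pm h)-\phi(z)\mp h\phi'(z)\big).
\]
The three statements about $\D$ follow from Taylor's formula and $N\lambda^4=1$. Next,
\[
\J_x\mu=j_x\big(e^{\lambda/2}\delta_{x_t+\lambda^2}-e^{-\lambda/2}\delta_{x_t}\big).
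\]
This gives the bound on $\J_x\mu$. It also gives $\J_x\mu(\phi)=\lambda j_x\,(\phi(x_t)+O(\lambda))$, and hence the formula for $\Gamma$.
\end{proof}

\section{Main result}\label{sec:main}

\subsection{Kardar--Parisi--Zhang equation}
Let $\Xi$ be a standard space-time white noise and let $\gamma>0$. The narrow wedge solution of the KPZ equation \cite{KPZ} is $\log\U$, where
\begin{equation}\label{eq:she}\tag{mSHE}
\partial_t\U=\tfrac12\partial_{xx}\U+\gamma\,\U\,\Xi,\qquad \U(0,\cdot)=\delta_0 .
\end{equation}
With $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, the equation is understood in the It\^o sense:
\begin{equation}\label{eq:mild}
\U(t,x)=p_t(x)+\gamma\int_0^t\!\!\int_\R p_{t-s}(x-y)\,\U(s,y)\,\Xi(ds,dy).
\end{equation}
We use the following standard fact \cite{BeC,CDa,CDb}. Picard iteration of \eqref{eq:mild} produces a solution $\U$, adapted to the filtration of $\Xi$, which is continuous on $(0,T]\times\R$ and satisfies $\E[\U(t,x)^2]\leq c\,p_t(x)^2$ there, with $c=c(\gamma,T)$. This is the It\^o solution of \eqref{eq:she}. In particular, $\E\int_0^T\|\U(t,\cdot)\|_{L^2}^2\,dt<\infty$.

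\subsection{Main result}
The density field of \cite{BCa} is the random measure
\[
\mathfrak F_N(t):=\sum_{y\in N^{-1/2}\Z-N^{1/4}t}C_{N,t,y}\;\eta\big(Nt,N^{3/4}t+N^{1/2}y\big)\,\delta_y,\qquad C_{N,t,y}:=e^{N^{1/4}y+N^{1/2}\frac t2-\frac t{24}} .
\]

\begin{theorem}\label{thm:main}
Let $\alpha>0$, and let $\U$ be the It\^o solution of \eqref{eq:she} with $\gamma=1/\sqrt\alpha$. As $N\to\infty$, $\mathfrak F_N$ converges in law to $\U$ in $D([0,T],\M)$. In particular, $(\mathfrak F_N)_{N\geq1}$ is tight in $D([0,T],\mathcal S'(\R))$, and its only limit point is the law of $\U$, which is carried by $C((0,T],C(\R))$.
\end{theorem}

\begin{proof}
The sequence $(\mu^N)$ is tight in $D([0,T],\M)$ by Proposition \ref{prop:tight}. Every limit point has the law of $\U$ by Proposition \ref{prop:unique}. It remains to compare $\mu^N$ with $\mathfrak F_N$.

The site $x$ corresponds to $y=\lambda^2(x-Nt\lambda)$, for which
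\[
y=x_t+O(\lambda),\qquad \log C_{N,t,y}=\lambda x-Nt\Big(\frac{\lambda^2}2+\frac{\lambda^4}{24}\Big)=\lambda x-Nt(\cosh\lambda-1)+O(\lambda^2).
\]
Hence $\|\mathfrak F_N(t)-\mu^N_t\|_{\mathrm{BL}}\leq C\lambda m_t$. Since $m$ is a nonnegative martingale of mean one, this tends to $0$ in probability, uniformly on $[0,T]$. So $\mathfrak F_N$ converges to $\U$, and is tight, in the Polish space $D([0,T],\M)$. Finally, the inclusion $\M\to\mathcal S'(\R)$ is continuous, even for the strong dual topology. The induced map on paths is then continuous, and it preserves tightness and convergence in law.
\end{proof}

\begin{remark}
The law of $B$ enters only through \eqref{eq:beta}. Let $B$ be any $[0,1]$-valued variable with mean $1/2$ and variance $\sigma^2\in(0,1/4)$. Then \eqref{eq:beta} holds with $1/\alpha=8\sigma^2/(1-4\sigma^2)$, and so does Theorem \ref{thm:main}, with the same proof. Extensions of this kind are anticipated in \cite[Section 3.3]{BCa}.
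\end{remark}

\subsection{Two tightness criteria}
Besides Doob's inequalities, L\'evy's characterization of Brownian motion and integration against martingale measures \cite[Chapter 2]{Wal}, we use the following results on adapted c\`adl\`ag processes $X^N$.

\smallskip\noindent
\emph{Aldous' criterion} (\cite{Ald}, \cite[Theorem VI.4.5]{JS}). Real-valued processes $X^N$ are tight in $D([0,T],\R)$ if the variables $\sup_t|X^N_t|$ are tight and
\[
\lim_{\delta\to0}\ \limsup_{N\to\infty}\ \sup_{\tau,\tau'}\ \E|X^N_{\tau'}-X^N_\tau|=0,
\]
where the supremum is over stopping times $\tau\leq\tau'\leq(\tau+\delta)\wedge T$.

\smallskip\noindent
\emph{Jakubowski's criterion} (\cite[Theorem 3.1]{Jak}). Let $E$ be a Polish space. Let $\mathbb F$ be a family of continuous real functions on $E$ that separates points and is closed under addition. Then $E$-valued processes $X^N$ are tight in $D([0,T],E)$ if
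\begin{enumerate}
\item for each $\varepsilon>0$ there is a compact $K\subset E$ with $\inf_N\mathbb P(X^N_t\in K\text{ for all }t\leq T)\geq1-\varepsilon$;
\item for each $f\in\mathbb F$, the processes $f(X^N)$ are tight in $D([0,T],\R)$.
\end{enumerate}

\section{A Tanaka formula}\label{sec:tanaka}

\subsection{The quadratic form}
For $\kappa\geq1$, $\psi\in C_b^\infty$ and $\rho\in\M$, let
\[
R_\kappa(\rho,\psi):=\iint\frac\kappa2\,e^{-\kappa|y-z|}\,\psi\Big(\frac{y+z}2\Big)\,\rho(dy)\,\rho(dz).
\]
This is a regularization of $\int\psi\rho^2$ on the scale $1/\kappa$. It is continuous in $\rho$, and
\begin{equation}\label{eq:Rbound}
|R_\kappa(\rho,\psi)|\leq\tfrac\kappa2\,\|\psi\|_\infty\,\rho(1)^2.
\end{equation}
We study the process
\begin{equation}\label{eq:H}
H_t:=\sum_{x,y\in\Z}\psi\Big(\frac{x_t+y_t}2\Big)\,g(x-y)\,Z_t(x)Z_t(y),\qquad g(d):=e^{-\kappa\lambda^2|d|}+\alpha\kappa\lambda^2\,\one_{d=0}.
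\end{equation}

\begin{proposition}\label{prop:tanaka}
Let $\psi\in C_b^\infty$. There is a constant $C$ such that, for every $\kappa\geq1$ and all $N\geq N_0(\alpha,\psi,\kappa)$, we have $|H|\leq Cm^2$, $\Gamma H\leq Cm^2\bar q$, and
\begin{equation}\label{eq:tanaka}
\Big|\,\D H-2\kappa\big(R_\kappa(\mu,\psi)-\alpha\,q(\psi)\big)\Big|\leq C\,(m^2+\bar q).
\end{equation}
\end{proposition}

\begin{proof}
Write $H=\sum_{x,y}F(x,y)Z(x)Z(y)$, where $F$ is the symmetric kernel in \eqref{eq:H}. For large $N$ we have $0\leq g\leq2$, which gives the bound on $H$. If $Z'$ is the configuration after an update of $(x,x+1)$, then
\[
\J_xH=j_x\sum_y\Big[e^{\lambda/2}F(x+1,y)-e^{-\lambda/2}F(x,y)\Big]\big(Z(y)+Z'(y)\big).
\]
Since $g(d+1)-g(d)=O(\lambda^2)$, the square bracket equals $\lambda F(x,y)+O(\lambda^2)$. Also $Z'\geq0$ and $\sum_yZ'(y)\leq e^\lambda m$. Hence $|\J_xH|\leq C\lambda|j_x|\,m$ for large $N$, which gives the bound on $\Gamma H$.

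We turn to the drift. Let $L_1$ and $L_2$ denote the operator $L$ of \eqref{eq:L} acting on the first and second variable. The product rule gives $\D H=I_1+I_2$, with
\begin{align*}
I_1&=\sum_{x,y}(\partial_t+L_1+L_2)F(x,y)\,Z(x)Z(y),\\
I_2&=N\sum_x\EB[j_x^2]\,\Big[e^{\lambda}F(x+1,x+1)+e^{-\lambda}F(x,x)-2F(x,x+1)\Big].
\end{align*}
Both terms involve the function
\[
\tilde\psi(z):=\frac12\sum_\pm e^{\pm\lambda}\,\psi\Big(z\pm\frac{\lambda^2}2\Big)=\Big(1+\frac{\lambda^2}2\Big)\psi(z)+O(\lambda^3).
\]

\smallskip\noindent\emph{The term $I_1$.}
Let $z=(x_t+y_t)/2$ and $d=x-y$. A step of $x$ or of $y$ in the direction $\pm$ moves $z$ by $\pm\lambda^2/2$, and these two steps move $d$ in opposite directions. With $\Delta g(d)=g(d+1)+g(d-1)-2g(d)$, we obtain the exact identity
\begin{equation}\label{eq:factor}
(\partial_t+L_1+L_2)F(x,y)=\tilde\psi(z)\,N\Delta g(d)+2g(d)\,A_{\lambda^2/2}\psi(z).
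\end{equation}
The last term is bounded by $\|\psi''\|_\infty$. Its contribution $\mathcal E$ to $I_1$ thus satisfies $|\mathcal E|\leq\|\psi''\|_\infty m^2$. For the first term, we use $\Delta e^{-\theta|d|}=2(\cosh\theta-1)e^{-\theta|d|}-2\sinh\theta\,\one_{d=0}$ with $\theta=\kappa\lambda^2$. This gives
\begin{equation}\label{eq:laplace}
N\Delta g(d)=\kappa^2e^{-\kappa\lambda^2|d|}-\kappa\lambda^{-2}w(d)+O(\lambda^2),\qquad w(d):=2(\alpha+1)\one_{d=0}-\alpha\one_{|d|=1}.
\end{equation}
The diagonal term of $g$ was chosen so that $w$ reproduces the coefficients in \eqref{eq:current}. Indeed, up to an error $O(\lambda)\sum_xZ(x)^2$, the sum $\sum_{x,y}\tilde\psi(z)w(d)Z(x)Z(y)$ equals
\[
\sum_x\psi(x_t)\Big[(\alpha+1)\big(e^{\lambda}Z(x)^2+e^{-\lambda}Z(x+1)^2\big)-2\alpha Z(x)Z(x+1)\Big]=2(2\alpha+1)\,\lambda^2q(\psi).
\]
By \eqref{eq:coercive}, the error is $O(\lambda^3)\,\bar q$. Combining this with \eqref{eq:factor} and \eqref{eq:laplace}, we find
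\begin{equation}\label{eq:I1}
I_1=2\kappa R_\kappa(\mu,\psi)-2(2\alpha+1)\kappa\,q(\psi)+\mathcal E+O(\lambda)(m^2+\bar q).
\end{equation}

\smallskip\noindent\emph{The term $I_2$.}
We have $g(0)=1+\alpha\kappa\lambda^2$ and $g(1)=1-\kappa\lambda^2+O(\lambda^4)$. With $z=x_t+\lambda^2/2$, the square bracket in $I_2$ therefore equals
\[
2g(0)\tilde\psi(z)-2g(1)\psi(z)=\lambda^2\big(2(\alpha+1)\kappa+1\big)\psi(x_t)+O(\lambda^3).
\]
Hence
\begin{equation}\label{eq:I2}
I_2=\big(2(\alpha+1)\kappa+1\big)\,q(\psi)+O(\lambda)\,\bar q.
\end{equation}

Adding \eqref{eq:I1} and \eqref{eq:I2} gives
\[
\D H=2\kappa\big(R_\kappa(\mu,\psi)-\alpha\,q(\psi)\big)+q(\psi)+\mathcal E+O(\lambda)(m^2+\bar q).
\]
For large $N$ the factor $O(\lambda)$ is at most $1$ in absolute value, and \eqref{eq:tanaka} follows.
\end{proof}

\subsection{Moment bound}
We first apply Proposition \ref{prop:tanaka} with a fixed value of $\kappa$.

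\begin{lemma}\label{lem:moment}
The variables $S_N:=\sup_{t\leq T}m_t^2+\int_0^T\bar q_t\,dt$ satisfy $\sup_N\E[S_N^2]<\infty$.
\end{lemma}

\begin{proof}
Each $S_N$ is in $L^2$, so it suffices to consider large $N$. Take $\psi=1$ and set $V:=m^2+H\geq m^2$. By Lemma \ref{lem:linear}, $\D(m^2)=\Gamma m\leq C\bar q$. The same lemma gives $|\J_x(m^2)|\leq C\lambda|j_x|m$, so that $\Gamma(m^2)\leq Cm^2\bar q$. By Proposition \ref{prop:tanaka} and \eqref{eq:Rbound}, there is thus a constant $C_0>0$, independent of $\kappa$, such that for large $N$
\[
\Gamma V\leq C_0V\bar q,\qquad \D V\leq(\kappa^2+C_0)V-(2\alpha\kappa-C_0)\,\bar q.
\]
Fix $\kappa\geq1$ with $\alpha\kappa\geq C_0$, and let $K=\kappa^2+C_0$. Then
\begin{equation}\label{eq:lyapunov}
\D V\leq KV-C_0\bar q,\qquad \D(V^2)=2V\,\D V+\Gamma V\leq2KV^2-\Gamma V.
\end{equation}
Since $V_0\leq3$, the second inequality and Gronwall's lemma give
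\[
\E[V_t^2]+\E\langle M^V\rangle_t\leq9e^{2Kt}.
\]
Doob's inequality for the martingale $m$ now bounds $\E[\sup_{t\leq T}m_t^4]$. By the first inequality in \eqref{eq:lyapunov} and $V_T\geq0$,
\[
C_0\int_0^T\bar q_t\,dt\leq V_0+K\int_0^TV_t\,dt+M^V_T,
\]
and the right-hand side is bounded in $L^2$.
\end{proof}

\subsection{Replacement of the quadratic variation}
We now divide \eqref{eq:tanaka} by $\kappa$.

\begin{proposition}\label{prop:replace}
Let $\phi\in C_b^\infty$. There is a constant $C$ such that, for every $\kappa\geq1$,
\[
\limsup_{N\to\infty}\ \E\left[\sup_{t\leq T}\Big|\langle M^N(\phi)\rangle_t-\frac1\alpha\int_0^tR_\kappa(\mu^N_s,\phi^2)\,ds\Big|\right]\leq\frac C\kappa .
\]
\end{proposition}

\begin{proof}
Take $\psi=\phi^2$. By \eqref{eq:dynkin} and Proposition \ref{prop:tanaka}, for large $N$ and all $t\leq T$,
\[
2\kappa\,\Big|\int_0^t\big(R_\kappa(\mu_s,\psi)-\alpha\,q_s(\psi)\big)\,ds\Big|\leq CS_N+|M^H_t|,\qquad \langle M^H\rangle_T\leq CS_N^2.
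\]
By Doob's inequality and Lemma \ref{lem:moment}, $\E[S_N+\sup_{t\leq T}|M^H_t|]\leq C$. Finally, Lemma \ref{lem:linear} shows that $\langle M^N(\phi)\rangle_t$ differs from $\int_0^tq_s(\psi)\,ds$ by at most $C\lambda S_N$.
\end{proof}

\section{Tightness in the Skorokhod space}\label{sec:tight}

\begin{proposition}\label{prop:tight}
The sequence $(\mu^N)$ is tight in $D([0,T],\M)$, and its limit points have continuous paths.
\end{proposition}

\begin{proof}
We apply Jakubowski's criterion to the maps $\rho\mapsto\rho(\phi)$, $\phi\in C_b^\infty$. By Lemma \ref{lem:linear}, $\int(1+z^2)\mu_t(dz)$ is a nonnegative submartingale with mean $1+t\cosh\lambda$. By Doob's inequality, the probability that $\mu$ leaves the compact set $\{\rho:\int(1+z^2)\rho(dz)\leq a\}$ during $[0,T]$ is at most $(1+2T)/a$. This proves condition (1).

For condition (2) we use Aldous' criterion. We have $\sup_t|\mu_t(\phi)|\leq CS_N^{1/2}$. Let $\delta\leq 1$, and let $\tau\leq\tau'\leq(\tau+\delta)\wedge T$ be stopping times. Between these times, the drift of $\mu(\phi)$ contributes at most $C\delta S_N^{1/2}$. For the martingale part, Proposition \ref{prop:replace}, \eqref{eq:Rbound} and Lemma \ref{lem:moment} give
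\[
\limsup_{N\to\infty}\ \sup_{\tau,\tau'}\ \E\big[\langle M^N(\phi)\rangle_{\tau'}-\langle M^N(\phi)\rangle_\tau\big]\leq C\Big(\kappa\delta+\frac1\kappa\Big).
\]
The expectation on the left equals $\E|M^N_{\tau'}(\phi)-M^N_\tau(\phi)|^2$. Choosing $\kappa=\delta^{-1/2}$ verifies the criterion.

By Lemma \ref{lem:linear}, all jumps of $\mu^N$ have norm at most $C\lambda S_N^{1/2}$, which tends to $0$ in probability. Hence limit points are continuous.
\end{proof}

\section{Identification of the limit}\label{sec:limit}

Let $\nu$ be the limit in law of a subsequence of $(\mu^N)$, equipped with its natural filtration. It has continuous paths and $\nu_0=\delta_0$. By Lemma \ref{lem:moment} and Fatou's lemma, $\E[\sup_t\nu_t(1)^4]<\infty$. For $\phi\in C_b^\infty$, set
\begin{equation}\label{eq:M}
M_t(\phi):=\nu_t(\phi)-\phi(0)-\frac12\int_0^t\nu_s(\phi'')\,ds.
\end{equation}

\subsection{Computation of the noise variance}

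\begin{proposition}\label{prop:mp}
There is a predictable field $u\geq0$ with $\E\int_0^T\|u_t\|_{L^2}^2\,dt<\infty$ such that, almost surely, $\nu_t(dx)=u_t(x)\,dx$ for almost every $t$. For each $\phi\in C_b^\infty$, $M(\phi)$ is a continuous square-integrable martingale, and
\begin{equation}\label{eq:bracket}
\langle M(\phi)\rangle_t=\frac1\alpha\int_0^t\!\!\int_\R u_s(x)^2\phi(x)^2\,dx\,ds.
\end{equation}
\end{proposition}

\begin{proof}
Fix $s<t$ and $\kappa\geq1$. Let $G$, with $|G|\leq1$, be a continuous function of the values of the path at finitely many times in $[0,s]$. The increments over $[s,t]$ of the martingales $M^N(\phi)$ and $M^N(\phi)^2-\langle M^N(\phi)\rangle$ are orthogonal to $G(\mu^N)$. In these two relations, we replace the bracket using Proposition \ref{prop:replace}. We also replace $M^N(\phi)$ by the functional \eqref{eq:M} evaluated at $\mu^N$, from which it differs by at most $C\lambda S_N^{1/2}$.

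The resulting functionals of $\mu^N$ are continuous at continuous paths. They are bounded by $C\kappa S_N$, and hence uniformly integrable by Lemma \ref{lem:moment}. Letting $N\to\infty$, we obtain $\E[G\,(M_t(\phi)-M_s(\phi))]=0$, so that $M(\phi)$ is a martingale, and
\begin{equation}\label{eq:approx}
\left|\E\left[G\,\Big(M_t(\phi)^2-M_s(\phi)^2-\frac1\alpha\int_s^tR_\kappa(\nu_r,\phi^2)\,dr\Big)\right]\right|\leq\frac C\kappa .
\end{equation}

Taking $\phi=1$, $G=1$ and $[s,t]=[0,T]$ shows that $\E\int_0^TR_\kappa(\nu_r,1)\,dr$ is bounded in $\kappa$. In terms of the Fourier transform $\hat\nu_r(k)=\int e^{ikx}\nu_r(dx)$,
\[
R_\kappa(\nu_r,1)=\frac1{2\pi}\int_\R\frac{\kappa^2}{\kappa^2+k^2}\,|\hat\nu_r(k)|^2\,dk .
\]
By monotone convergence, $\E\int_0^T\|\hat\nu_r\|_{L^2}^2\,dr<\infty$. Plancherel's theorem then gives the density $u$. A predictable version is $u_r(x)=\liminf_nn\,\nu_r((x,x+1/n])$, set to $0$ where this is infinite.

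Whenever $\nu_r$ has density $u_r\in L^2$,
\[
R_\kappa(\nu_r,\phi^2)=\int_\R\frac\kappa2e^{-\kappa|h|}\left(\int_\R\phi(x)^2\,u_r\big(x+\tfrac h2\big)\,u_r\big(x-\tfrac h2\big)\,dx\right)dh .
\]
The inner integral is continuous in $h$ and bounded by $\|\phi\|_\infty^2\|u_r\|_{L^2}^2$. Hence $R_\kappa(\nu_r,\phi^2)$ obeys the same bound and tends to $\int\phi^2u_r^2$ as $\kappa\to\infty$. Dominated convergence in \eqref{eq:approx} gives \eqref{eq:bracket}.
\end{proof}

\subsection{Uniqueness}
The last step is classical. We include it because $u$ is so far only known to be square integrable.

\begin{proposition}\label{prop:unique}
On an extension of the probability space there is a white noise $\Xi$ such that, almost surely, $\nu_t(dx)=\U(t,x)\,dx$ for all $t\in(0,T]$. Here $\U$ is the It\^o solution of \eqref{eq:she} driven by $\Xi$, with $\gamma=1/\sqrt\alpha$.
\end{proposition}

\begin{proof}
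By \eqref{eq:bracket}, polarization and closure in $L^2$, the linear map $\phi\mapsto M(\phi)$ extends to a continuous orthogonal martingale measure $M(ds,dx)$ with intensity $\gamma^2u_s(x)^2\,dx\,ds$. Take an independent white noise $\Xi'$ and set
\[
\Xi(ds,dx):=\frac{\one_{u_s(x)>0}}{\gamma\,u_s(x)}\,M(ds,dx)+\one_{u_s(x)=0}\,\Xi'(ds,dx).
\]
For $\phi\in L^2(\R)$, the process $\int_0^t\int\phi(x)\,\Xi(ds,dx)$ is a continuous martingale with bracket $t\|\phi\|_{L^2}^2$. By L\'evy's characterization, $\Xi$ is a white noise for the enlarged filtration. By construction, $M(ds,dx)=\gamma\,u_s(x)\,\Xi(ds,dx)$.

Fix $t\in(0,T]$ and $\phi\in C_c^\infty(\R)$, and let $\phi_s=p_{t-s}*\phi$. On each interval $[s,s']$ of a partition of $[0,t]$, write
\[
\nu_{s'}(\phi_{s'})-\nu_s(\phi_s)=\nu_{s'}(\phi_{s'}-\phi_s)+(\nu_{s'}-\nu_s)(\phi_s),
\]
and apply \eqref{eq:M} to the last term. Sum over the intervals and let the mesh tend to zero. The drift terms cancel because $\partial_s\phi_s=-\frac12\phi_s''$, and we obtain
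\[
\nu_t(\phi)=(p_t*\phi)(0)+\gamma\int_0^t\!\!\int_\R(p_{t-s}*\phi)(y)\,u_s(y)\,\Xi(ds,dy).
\]
By \eqref{eq:mild} and the stochastic Fubini theorem, $\U$ satisfies the same identity. Subtract the two identities, apply It\^o's isometry, and sum over $\phi$ in an orthonormal basis of $L^2(\R)$ contained in $C_c^\infty(\R)$. The function $f(t):=\E\|u_t-\U(t,\cdot)\|_{L^2}^2$, which is integrable on $[0,T]$, then satisfies for almost every $t$
\[
f(t)=\gamma^2\int_0^t\|p_{t-s}\|_{L^2}^2\,f(s)\,ds=\gamma^2\int_0^t\frac{f(s)}{\sqrt{4\pi(t-s)}}\,ds .
\]
Consequently, for every $\beta>0$,
\[
\int_0^Te^{-\beta t}f(t)\,dt\leq\frac{\gamma^2}{2\sqrt\beta}\int_0^Te^{-\beta t}f(t)\,dt .
\]
Taking $\beta=\gamma^4$ shows that $f=0$ almost everywhere. So, almost surely, $\nu_t(dx)=\U(t,x)\,dx$ for almost every $t$. Tested against functions in $C_c^\infty(\R)$, both sides are continuous on $(0,T]$, and the equality extends to all $t\in(0,T]$.
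\end{proof}

\appendix
\section{The value of the noise coefficient}\label{app:constant}

This appendix is not used in the proof. The law of $\U$ determines $\gamma$, since the variance of $\int\U(t,x)\,dx$ is asymptotic to $\gamma^2\sqrt{t/\pi}$ as $t\to0$. Theorem \ref{thm:main} therefore excludes the value $\gamma=1/\sqrt{2\alpha}$ of \cite[Theorem 3.1]{BCa}, as well as the value $1/(2\sqrt\alpha)$ quoted in \cite{DPS}. Here are two consistency checks for $\gamma^2=1/\alpha$.

\medskip
The first is a computation in equilibrium. The KMP model is stationary when the energies are independent Gamma variables of shape $\alpha$ and mean $\varrho$, whose second moment is $\varrho^2(\alpha+1)/\alpha$. By \eqref{eq:current} with $\lambda=0$, the mean square current is then
\[
\frac{\varrho^2}{2\alpha+1}\Big(\frac{(\alpha+1)^2}{\alpha}-\alpha\Big)=\frac{\varrho^2}{\alpha}.
\]
Thus \eqref{eq:bracket} is what local equilibrium predicts.

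\medskip
The second check locates the discrepancy. In \cite[Section 6]{BCa}, $\gamma^2$ is obtained from a general formula of \cite{Para}, as the ratio of a numerator equal to $1/\alpha$ and a denominator equal to $2$. Apply the same formula to the nearest-neighbour walk of \cite{DDPb}, which lives on $2\Z$ after a shear, with jump probabilities of mean $1/2$ and variance $\sigma^2$. Only coinciding walkers contribute, and the ratio is $4\sigma^2/(1-4\sigma^2)$. This is half of the value $\gamma^2=8\sigma^2/(1-4\sigma^2)$ proved in \cite[Theorem 1.1]{DDPb}. A factor $2$ thus appears to be missing from the general formula. With that factor restored, the computation of \cite{BCa} also gives $\gamma^2=1/\alpha$.

\end{document}
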